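\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\id{id}
\newcommand\ot{\otimes}
\newcommand\nt{\diamond}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\eps{\varepsilon}
\newcommand\tR{\times_R}
\newcommand\tS{\times_S}
\newcommand\LMod[1]{{}_{#1}\mathcal M}
\newcommand\sw[1]{{}_{(#1)}}
\newcommand\sqm{\ensuremath{\sqrt{\text{Morita}}}}

\begin{document}
\title[Base change via natural endomorphisms]
{Base change in quantum groupoids via natural endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schauenburg showed that a monoidal equivalence between the bimodule categories of two algebras $R$ and $S$ turns a $\tR$-bialgebra into a $\tS$-bialgebra with an equivalent monoidal category of modules. We give a short proof from the definitions. It uses the Yoneda lemma and the tensor-hom adjunction, and no reconstruction theorem.
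\end{abstract}
\maketitle

\section{Introduction}

A quantum semigroupoid, or bialgebroid, is a bialgebra whose scalars have been replaced by a noncommutative algebra $R$. Its modules are in particular $R$-bimodules, and they are tensored over $R$. For this reason its comultiplication cannot take values in a full tensor square, which carries no multiplication. It has to land in a submodule, the Takeuchi product, and this makes the axioms laborious to check.

The notion goes back to the $\tR$-bialgebras of Takeuchi \cite{Tak77}, which build on work of Sweedler \cite{Swe}; see \cite{Boh} for a survey. In \cite{Tak87} Takeuchi calls two algebras \sqm\ equivalent if their bimodule categories are equivalent as linear monoidal categories. Schauenburg \cite[Thm.~4.3]{Sch02} proved that the base of a $\tR$-bialgebra $L$ can be exchanged along any such equivalence $F$ without changing the monoidal category of modules.

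His proof transports the ring $L$ and its modules through a Morita context, and then transports the tensor product. The comultiplication is supplied by a separate result \cite[Thm.~5.1]{Sch98}, which characterizes $\tR$-bialgebras by the strict monoidality of their underlying functors. Two other approaches are due to Szlach\'anyi. In \cite{Szl03} he identifies bialgebroids with opmonoidal monads having a right adjoint. These can be conjugated by $F$, and the work then lies in the identification. In \cite[\S4.3, \S5]{Szl04}, the closest precursor of this note, he makes the endomorphism ring of a ``strong comonoid'' into a bialgebroid over a convolution algebra. There the axioms are to be checked by substituting the structure maps into them, and the equivalence of categories comes from Morita's theorem.

In the present note we work with one functor only, the composite $V$ of $F$ with the underlying functor of $L$. The new bialgebroid is the algebra $B$ of natural endomorphisms of $V$, and the proof rests on the formula
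\[
B\tS B\cong\End(V\nt V),
\]
where $\nt$ is the tensor product over $S$. Comultiplication then means evaluating an endomorphism at a tensor product, and the counit means evaluating it at the unit object. That comultiplication lands in the Takeuchi product, and that both maps respect products, units, source and target, requires no computation. Each of the three remaining identities takes one line. We need no Morita context, monad or comonoid, and no monoidal structure has to be transported or made strict.

Obtaining a comultiplication from the action on tensor products is the basic idea of Tannaka reconstruction, used for bialgebras in \cite{Par} and for bialgebroids in \cite{Sch98}. The displayed formula is the analog of a familiar one for fiber functors to vector spaces. We claim neither this idea nor the resulting bialgebroid as new; our contribution is the short and complete route to the theorem.

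Section~\ref{sec:def} contains the definitions and Section~\ref{sec:end} the formula above. The theorem is proved in Section~\ref{sec:bc}, where we also check that our bialgebroid is the one constructed in \cite{Sch02}.

\section{Bialgebroids and their modules}\label{sec:def}

We fix a commutative ring $k$. Algebras, unadorned tensor products and $\End$ are taken over $k$, and equivalences of module categories are $k$-linear, as in \cite{Sch02}. No flatness or finiteness is assumed.

For an algebra $R$ let $\ol R=\{\ol r\mid r\in R\}$ be its opposite, and put $R^e=R\ot\ol R$. The category $\LMod{R^e}$ of left $R^e$-modules, that is, of $R$-bimodules, is monoidal with
\[
X\nt Y=X\ot Y/\langle\ol rx\ot y-x\ot ry\rangle,
\qquad r\ol{t}(x\ot y)=rx\ot\ol{t}y .
\]
Its unit object is $R$, with unit constraints $r\ot x\mapsto rx$ and $x\ot r\mapsto\ol rx$.

An \emph{$R^e$-ring} is an algebra $L$ with an algebra map $R^e\to L$. For example, $\End(X)$ is one for every $R^e$-module $X$. Regarding $L$ as a left $R^e$-module, one defines the Takeuchi product
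\[
L\tR L=\Bigl\{\sum a_i\ot b_i\in L\nt L\Bigm|
\sum a_i\ol r\ot b_i=\sum a_i\ot b_ir\text{ for all }r\in R\Bigr\}.
\]
It is an $R^e$-ring under factorwise multiplication and the map $r\ol t\mapsto r\ot\ol t$.

A \emph{$\tR$-bialgebra} is an $R^e$-ring $L$ with $R^e$-ring maps $\Delta\colon L\to L\tR L$, written $\Delta(\ell)=\ell\sw1\ot\ell\sw2$, and $\eps\colon L\to\End(R)$, such that
\begin{gather}
\ell\sw1\sw1\ot\ell\sw1\sw2\ot\ell\sw2=\ell\sw1\ot\ell\sw2\sw1\ot\ell\sw2\sw2
\quad\text{in }L\nt L\nt L,\label{coass}\\
\eps(\ell\sw1)(1)\,\ell\sw2=\ell=\ol{\eps(\ell\sw2)(1)}\,\ell\sw1 .\label{counit}
\end{gather}
In \cite{Tak77,Sch02} coassociativity is stated in a threefold Takeuchi product. Since that is a submodule of $L\nt L\nt L$, the condition is the same.

Such an $L$ acts on $R$ through $\eps$, and on the product $X\nt Y$ of two $L$-modules by $\ell(x\ot y)=\ell\sw1x\ot\ell\sw2y$. The associativity and unit constraints are $L$-linear by \eqref{coass} and \eqref{counit}. So $\LMod L$ is a monoidal category, and the underlying functor $U\colon\LMod L\to\LMod{R^e}$ is strict monoidal.

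Monoidal functors are understood to have invertible structure maps. A monoidal equivalence is a monoidal functor which is an equivalence of categories.

\section{Endomorphisms of a representable functor}\label{sec:end}

Let $S$ be an algebra. For a functor $W$ with values in $\LMod{S^e}$, we write $\End(W)$ for the algebra of families of \emph{$k$-linear} maps $WX\to WX$ that are natural in $X$. The action of $S^e$ makes it an $S^e$-ring.

Let $V\colon\mathcal C\to\LMod{S^e}$ be a $k$-linear functor, and write $V\nt V$ for the functor $(X,Y)\mapsto VX\nt VY$ on $\mathcal C\times\mathcal C$. We say that $u\in VP$ is a \emph{universal element} if for each $X\in\mathcal C$ and each $x\in VX$ there is a unique morphism $\hat x\colon P\to X$ with $(V\hat x)(u)=x$.

\begin{Lem}\label{lem}
Assume that $V$ has a universal element $u\in VP$, and put $B=\End(V)$.
\begin{enumerate}
\item The map $B\to VP$, $b\mapsto bu$, is an isomorphism of $S^e$-modules.
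\item Letting $\sum a_i\ot b_i$ act by $x\ot y\mapsto\sum a_ix\ot b_iy$ defines an isomorphism of $S^e$-rings $B\tS B\cong\End(V\nt V)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) is the Yoneda lemma: the inverse sends $w\in VP$ to the natural $k$-linear map $x\mapsto(V\hat x)(w)$.

(2) Any $t=\sum a_i\ot b_i\in B\nt B$ defines natural maps
\[
VX\ot VY\to VX\nt VY,\qquad x\ot y\mapsto\sum a_ix\ot b_iy .
\]
By (1), their value at $u\ot u$ determines $t$. They factor over $VX\nt VY$ if and only if, for each $s\in S$, the elements $\sum a_i\ol s\ot b_i$ and $\sum a_i\ot b_is$ define the same maps; that is, if and only if $t\in B\tS B$. We thus have an injection $B\tS B\to\End(V\nt V)$. It is a map of $S^e$-rings, since products and the action of $S^e$ are given factorwise on both sides.

Given $\tau\in\End(V\nt V)$, use (1) to write $\tau(u\ot u)=\sum a_iu\ot b_iu$. Applying $V\hat x\nt V\hat y$ gives $\tau(x\ot y)=\sum a_ix\ot b_iy$ by naturality. Hence $\tau$ is in the image.
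\end{proof}

\section{The base change theorem}\label{sec:bc}

\begin{Thm}[Schauenburg]\label{thm}
Let $L$ be a $\tR$-bialgebra, $S$ an algebra, and $F\colon\LMod{R^e}\to\LMod{S^e}$ a monoidal equivalence. There are a $\tS$-bialgebra $\wt L$ and a monoidal equivalence $G$ such that the square of monoidal functors
\[
\xymatrix{\LMod L\ar[r]^{G}\ar[d]_{U}&\LMod{\wt L}\ar[d]^{\wt U}\\
\LMod{R^e}\ar[r]^{F}&\LMod{S^e}}
\]
commutes, where $U$ and $\wt U$ are the underlying functors.
\end{Thm}

\begin{proof}
Put $V=FU$ and $\wt L=B=\End(V)$. Choose an $R^e$-module $D$ with $FD\cong S^e$, and let $P=L\ot_{R^e}D$. The natural bijections
\[
\Hom_L(P,X)\cong\Hom_{R^e}(D,UX)\cong\Hom_{S^e}(S^e,VX)\cong VX
\]
show that $V$ has a universal element $u\in VP$, so Lemma~\ref{lem} applies.

\smallskip
\emph{The structure maps.} Let $\xi\colon VX\nt VY\to V(X\nt Y)$ and $\xi_0\colon S\to VR$ be the structure isomorphisms of the monoidal functor $V$. For $b\in B$ define
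\begin{equation}\label{def}
\Delta(b)=\xi^{-1}\,b_{X\nt Y}\,\xi\in\End(V\nt V)\cong B\tS B,
\qquad
\eps(b)=\xi_0^{-1}\,b_R\,\xi_0\in\End(S).
\end{equation}
Both are maps of $S^e$-rings, being given by conjugation with isomorphisms of $S^e$-modules. With the abbreviations $x*y=\xi(x\ot y)$ and $e=\xi_0(1)$, we get
\begin{equation}\label{rule}
b(x*y)=b\sw1x*b\sw2y,\qquad be=\eps(b)(1)\,e .
\end{equation}

\smallskip
\emph{The axioms.} The coherence conditions for the monoidal functor $V$ read
\[
(x*y)*z=x*(y*z),\qquad (se)*x=sx,\qquad x*(se)=\ol sx\qquad(s\in S).
\]
Here we have suppressed the images under $V$ of the constraints of $\LMod L$. This is harmless, as every $b\in B$ commutes with them by naturality. Now apply $b$ to the equations $(u*u)*u=u*(u*u)$, $u=e*u$ and $u=u*e$. By \eqref{rule} we find
\begin{gather*}
b\sw1\sw1u*b\sw1\sw2u*b\sw2u=b\sw1u*b\sw2\sw1u*b\sw2\sw2u,\\
bu=b\sw1e*b\sw2u=\eps(b\sw1)(1)\,b\sw2u,\\
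bu=b\sw1u*b\sw2e=\ol{\eps(b\sw2)(1)}\,b\sw1u .
\end{gather*}
Since $\xi$ and the map $a\mapsto au$ are isomorphisms of $S^e$-modules, these are \eqref{coass} and \eqref{counit}. Thus $B$ is a $\tS$-bialgebra.

\smallskip
\emph{The functor.} Let $GX$ be $VX$ with its tautological action of $B$, and let $Gf=Vf$. Definition \eqref{def} says precisely that $\xi$ and $\xi_0$ are $B$-linear. They therefore make $G$ a monoidal functor, and $\wt UG=FU$ as monoidal functors.

\smallskip
\emph{The equivalence.} We use the standard argument for a progenerator. Because $\hat x\circ\widehat{bu}=\widehat{bx}$, the formula $pb=\widehat{bu}(p)$ makes $P$ an $L$-$B$-bimodule, and $x\mapsto\hat x$ identifies $G$ with $\Hom_L(P,-)$. So $G$ has the left adjoint $K=P\ot_B-$. Like $FU$, the functor $G$ preserves direct sums and cokernels and reflects isomorphisms. The unit $N\to GKN$ of the adjunction is bijective for $N=B$, where it is $b\mapsto bu$. Taking a free presentation, we see that it is bijective for all $N$. By the triangle identity $G$ sends the counit of the adjunction to an isomorphism, so the counit is an isomorphism too.
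\end{proof}

It remains to compare $\wt L$ with the earlier constructions. The following statement is not needed for the theorem.

\begin{Prop}
Let $L'$ be a $\tS$-bialgebra with underlying functor $U'$, and let $G'\colon\LMod L\to\LMod{L'}$ be a monoidal equivalence such that $U'G'\cong FU$ as monoidal functors. Then $L'\cong\wt L$ as $\tS$-bialgebras.
\end{Prop}

\begin{proof}
Lemma~\ref{lem}(1), for the universal element $1\in L'$ of $U'$, and the fact that $G'$ is an equivalence give isomorphisms of $S^e$-rings
\[
L'\cong\End(U')\cong\End(U'G')\cong\End(V)=\wt L .
\]
The maps $\xi$ and $\xi_0$ are linear for the resulting action of $L'$ on $V$, because $G'$ and the isomorphism $U'G'\cong V$ are monoidal. So the comultiplication and counit of $L'$ are given by \eqref{def}.
\end{proof}

\begin{Rem}
In particular $\wt L$ is the \sqm\ base change of \cite{Sch02}. The explicit form given there can be read off from Lemma~\ref{lem}(1): if $F=C\ot_{R^e}-$ for a bimodule $C$, then
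\[
\wt L\cong VP=C\ot_{R^e}L\ot_{R^e}D .
\]
\end{Rem}

\begin{thebibliography}{9}

\bibitem{Boh} G.~B\"ohm, \emph{Hopf algebroids}, Handbook of Algebra, vol.~6, Elsevier, 2009, 173--235; arXiv:0805.3806.

\bibitem{Par} B.~Pareigis, \emph{A non-commutative non-cocommutative Hopf algebra in ``nature''}, J. Algebra \textbf{70} (1981), 356--374.

\bibitem{Sch98} P.~Schauenburg, \emph{Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules}, Appl. Categ. Structures \textbf{6} (1998), 193--222.

\bibitem{Sch02} P.~Schauenburg, \emph{Morita base change in quantum groupoids}, arXiv:math/0204338 (2002).

\bibitem{Swe} M.~E.~Sweedler, \emph{Groups of simple algebras}, Publ. Math. IH\'ES \textbf{44} (1974), 79--189.

\bibitem{Szl03} K.~Szlach\'anyi, \emph{The monoidal Eilenberg--Moore construction and bialgebroids}, J. Pure Appl. Algebra \textbf{182} (2003), 287--315; arXiv:math/0208198.

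\bibitem{Szl04} K.~Szlach\'anyi, \emph{Monoidal Morita equivalence}, arXiv:math/0410407 (2004).

\bibitem{Tak77} M.~Takeuchi, \emph{Groups of algebras over $A\otimes\overline A$}, J. Math. Soc. Japan \textbf{29} (1977), 459--492.

\bibitem{Tak87} M.~Takeuchi, \emph{$\sqrt{\text{Morita}}$ theory: formal ring laws and monoidal equivalences of categories of bimodules}, J. Math. Soc. Japan \textbf{39} (1987), 301--336.

\end{thebibliography}
\end{document}
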